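\documentclass[fleqn,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\mo}{\bar 1}
\newcommand{\mt}{\bar 3}
\newcommand{\fth}{\ensuremath{\frac32}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Classification of optimum ground states for spin-\fth\ chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We determine all nearest neighbour spin-\fth\ chains with axial, parity and spin flip symmetry that have \emph{optimum ground states}, i.e.\ that are frustration free. No ansatz for the state is made. Such a chain always has a ground state of one of four types: a product state, the \emph{weak ferromagnet} or \emph{weak antiferromagnet} of Niggemann and Zittartz, or a \emph{staggered dimer state} which is absent from their list. For every frustration free interaction whose local ground states are all entangled, we also decide whether the chain is gapped. In particular, the dimerized model of Niggemann and Zittartz has exactly $2^L$ ground states and a gap above them for every non-zero value of its anisotropy parameter. This last result extends to arbitrary spin and arbitrary invertible single site deformations.

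\section{Introduction}

A ground state of a spin chain is called \emph{optimum} if it minimizes each bond interaction separately. The standard example is the valence bond state \cite{aklt}. Its generalization to matrix products \cite{fnw} has given exact ground states for anisotropic chains of spin 1 \cite{ksz}, spin \fth\ \cite{nz} and spin 2 \cite{asz}.

For spin \fth, Niggemann and Zittartz \cite{nz} studied the 12-parameter family of interactions with axial, parity and spin flip symmetry. They found optimum ground states on three submanifolds. Two carry a weak ferromagnet and a weak antiferromagnet, for which twofold degeneracy was stated with the proof omitted. The third carries at least $2^L$ ground states. Their paper does not decide whether further solutions exist, and it does not discuss the gap.

A search among matrices of given size cannot settle the first question. To our knowledge, a full classification of frustration free chains and their gaps is available for spin $\frac12$ \cite{bg}, but not for the family of \cite{nz}. Results for generic interactions \cite{mov} do not apply to its special submanifolds.

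Here we find every member of the family that has optimum ground states (Theorem \ref{t1}). Apart from product states, exactly one type of solution has to be added to those of \cite{nz}. We then decide the gap question for all solutions without local product ground states (Theorem \ref{t2}). This covers the three models of \cite{nz}, and it reveals three gapless families next to them.

Several ingredients are known. The additional state is a single site deformation of the staggered dimer state of spin ladders \cite{km}, whose Clifford algebra description is given in \cite{tzx}. Quadratic algebras were used to describe zero energy states in \cite{ar}. Gaps above finitely many matrix product states follow from \cite{fnw,na} once the ground space has been identified, and the polynomial description of valence bond ground spaces is that of \cite{klt}. To treat exponential degeneracy we bound an angle between ground spaces by the norm of an oblique projection and iterate the bound. Liu \cite{liu} has recently used this mechanism for isotropic spin-$\frac12$ Klein chains. Our version is a condition independent of the scalar product, so it covers all anisotropies at once.

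Section \ref{opt} fixes the definitions and section \ref{ham} describes the interactions. Section \ref{alg} turns the problem into one about an algebra with four generators. The main results are in section \ref{gs}, which classifies the solutions, and in section \ref{gap}, which treats degeneracies and gaps. Section \ref{sum} is a summary. Two algebraic calculations are given in Appendix A and the transfer matrices in Appendix B.

\section{Optimum ground states}\label{opt}

Let $V$ be the state space of one spin and let $h\ge0$ act on $V\otimes V$. We consider $H=\sum_j h_{j,j+1}$ on open and closed chains of $L$ sites. Closed chains have even length $L\ge4$.

An optimum ground state is a non-zero vector annihilated by every $h_{j,j+1}$. This condition involves only the space of local ground states
\begin{equation}
K=\ker h .
\end{equation}
Let $G_L$ be the kernel of $H$ on the open chain. We call $h$ \emph{frustration free} if $G_L\neq0$ for all $L$. Such an $h$ is \emph{gapped} if the smallest non-zero eigenvalue of $H$ has a positive lower bound independent of $L$, for open and for closed chains.

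\begin{lemma}\label{l0}
There is a length $L_0$, depending only on $\dim V$, such that $G_{L_0}\ne0$ implies that $h$ is frustration free.
\end{lemma}
\begin{proof}
For fixed $\dim K$, the condition $G_L\ne0$ is the vanishing of certain minors. It defines a Zariski closed subset of the Grassmannian. These subsets decrease with $L$, because $G_{L+1}\subset G_L\otimes V$. A decreasing sequence of Zariski closed sets is eventually constant.
\end{proof}

If $h$ is not frustration free, cutting the chain into pieces of length $L_0$ shows that the ground state energy grows linearly with $L$.

\section{Spin-\fth\ Hamiltonians}\label{ham}

As in \cite{nz}, the states with $S^z=\frac32,\frac12,-\frac12,-\frac32$ are written $\ket3,\ket1,\ket\mo,\ket\mt$. We require that $h$ commute with $S^z_1+S^z_2$, with the exchange of the two spins (parity), and with the flip $\ket s\mapsto\ket{\bar s}$ of both spins. Real matrices $h$ form the 12-parameter family of \cite{nz}. Complex matrix elements are allowed here as well.

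The space $K$ is invariant under the flip and is spanned by vectors of definite magnetization and parity. Angular brackets will denote linear spans. For $\sigma=\pm1$ and $a\neq0$ put
\begin{equation}
\begin{aligned}
C_\sigma&=\big\langle\,\ket{31}+\sigma\ket{13},\ \ket{\mt\mo}+\sigma\ket{\mo\mt}\,\big\rangle,\\
T_a&=\big\langle\,\ket{11}+a\ket{3\mo},\ \ket{11}+a\ket{\mo3},\ \ket{\mo\mo}+a\ket{\mt1},\ \ket{\mo\mo}+a\ket{1\mt}\,\big\rangle,\\
n_\sigma&=\ket{1\mo}+\sigma\ket{\mo1},\qquad N_\sigma=\ket{3\mt}+\sigma\ket{\mt3}.
\end{aligned}
\end{equation}

Suppose $K$ contains a non-zero product vector. Its component of highest magnetization is a multiple of a basis vector $\ket{st}$ and lies in $K$. By parity $\ket{ts}\in K$, so $\ket{stst\cdots}$ is an optimum ground state. If $K$ contains no product vector, or equivalently no $\ket{st}$, we call $K$ \emph{entangled}.

Two transformations serve to normalize parameters.
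\begin{itemize}
\item The \emph{twist} applies $Z=\mathrm{diag}(1,-1,1,-1)$ to every second site. Since $Z\otimes Z$ commutes with $h$, the result is a unitarily equivalent homogeneous chain with the same symmetries. The twist sends $C_\sigma,T_a,n_\sigma,N_\sigma$ to $C_{-\sigma},T_{-a},n_{-\sigma},-N_{-\sigma}$.
\item A \emph{rescaling} takes $r\ket3$ and $r\ket\mt$, $r\ne0$, as new basis vectors in place of $\ket3$ and $\ket\mt$. The Hamiltonian is unchanged. The basis stays orthogonal but need not be normalized.
\end{itemize}
The lists in Theorems \ref{t1} and \ref{t2} are invariant under both.

\section{Matrix products and quadratic relations}\label{alg}

Let $x,u,v,y$ be the basis of $V^*$ dual to $\ket3,\ket1,\ket\mo,\ket\mt$. A word of length $L$ in these letters is a linear form on $V^{\otimes L}$. Let $R$ be the space of quadratic expressions that vanish on $K$, and let
\begin{equation}
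A=\C\langle x,u,v,y\rangle/(R)=\textstyle\bigoplus_L A_L
\end{equation}
be the algebra with relations $R$, graded by word length. The space $G_L$ is the annihilator of the degree $L$ part of the ideal $(R)$. Hence
\begin{equation}
G_L=A_L^*,
\end{equation}
and this holds in each magnetization sector separately. Thus \emph{$h$ is frustration free if and only if $A$ has infinite dimension}. The flip acts on $A$ as the automorphism $x\leftrightarrow y$, $u\leftrightarrow v$.

Consider a square matrix with single spin states as entries,
\begin{equation}
M=M_x\ket3+M_u\ket1+M_v\ket\mo+M_y\ket\mt .
\end{equation}
In products of such matrices the entries are multiplied tensorially. The numerical matrices $M_x,M_u,M_v,M_y$ form a representation of $A$ exactly when all entries of $M\cdot M$ lie in $K$. Every representation of $A$ therefore exhibits a subspace of $K$. Alternating products of two matrices are included by taking $M$ block off-diagonal.

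We write $[\,,]$ for commutators and $\{\,,\}$ for anticommutators, and abbreviate
\begin{equation}
\eta=xy+yx,\quad \kappa=uv+vu,\quad d=xy-yx,\quad c=uv-vu .
\end{equation}

\section{Ground states for spin-\fth\ chains}\label{gs}

\subsection{Weak ferromagnet and weak antiferromagnet}

The matrices of \cite{nz} are
\begin{equation}\label{mg}
m=\begin{pmatrix}\ket1&a\ket3\\ \ket\mo&\sigma\ket1\end{pmatrix},\qquad
g=\begin{pmatrix}\sigma\ket\mo&\ket1\\ a\ket\mt&\ket\mo\end{pmatrix}.
\end{equation}
The weak ferromagnet consists of $\tr(m\cdots m)$ and $\tr(g\cdots g)$. The entries of $m\cdot m$ and $g\cdot g$ span
\begin{equation}
K_F(a,\sigma)=C_\sigma+T_a+\langle n_\sigma\rangle .
\end{equation}
The weak antiferromagnet consists of $\tr(mg\cdots mg)$ and its translate. The entries of $m\cdot g$ and $g\cdot m$ span
\begin{equation}
K_A(a,\sigma)=T_a+\langle n_\sigma,\ N_\sigma,\ n_{-\sigma}+\sigma a^2N_{-\sigma}\rangle .
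\end{equation}
The dimerized model of \cite{nz} has $K=K_A(a,\sigma)+C_\sigma$.

\subsection{Staggered dimer state}\label{sd}

Let $b\ne0$, let $\sigma,\varepsilon=\pm1$, and put $\tau=\varepsilon\sigma$. Define
\begin{equation}\label{munu}
\mu=\begin{pmatrix}\varepsilon\ket\mo&\ket3\\ \tau b\ket\mt&\ket1\end{pmatrix},\qquad
\nu=\begin{pmatrix}\sigma\ket1&\ket3\\ b\ket\mt&\ket\mo\end{pmatrix}.
\end{equation}
The entries of $\mu\cdot\nu$ and $\nu\cdot\mu$ span the 7-dimensional space
\begin{equation}
\begin{aligned}
K_D(b,\sigma,\varepsilon)={}&C_\sigma+\big\langle\,\ket{3\mo}+\varepsilon\ket{\mo3},\ \ket{\mt1}+\varepsilon\ket{1\mt}\,\big\rangle\\
&+\langle n_{-\tau},\ N_{-\tau},\ n_\tau+bN_\tau\rangle .
\end{aligned}
\end{equation}
If $K\supset K_D$, then $\tr(\mu\nu\cdots\mu\nu)$ and its translate are optimum ground states. The nine relations belonging to $K_D$ are
\begin{equation}\label{relD}
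\begin{gathered}
x^2=u^2=0,\qquad xu=-\sigma ux,\qquad xv=-\varepsilon vx,\\
xy+\tau yx=b(uv+\tau vu),
\end{gathered}
\end{equation}
and their flips.

To interpret the state, rescale to $b=\sigma$ and read $\ket3,\ket1,\ket\mo,\ket\mt$ as the states $\uparrow\uparrow,\uparrow\downarrow,\downarrow\uparrow,\downarrow\downarrow$ of two qubits. The first qubits form dimers $\uparrow\downarrow+\varepsilon\downarrow\uparrow$ on every second bond. The second qubits form dimers $\uparrow\downarrow+\sigma\downarrow\uparrow$ on the remaining bonds. For $\varepsilon=\sigma=-1$ this is the pattern of \cite{km}.

Return to the normalized basis and put $t=(1-|b|)/(1+|b|)$. For $L\to\infty$, Appendix B gives
\begin{equation}\label{corr}
\begin{gathered}
\langle S^z\rangle=0,\qquad \langle (S^z)^2\rangle=\tfrac54-t,\\
\langle S^z_\mu S^z_\nu\rangle=-(1-\tfrac t2)^2,\qquad
\langle S^z_\nu S^z_\mu\rangle=-(\tfrac12-t)^2 .
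\end{gathered}
\end{equation}
The two nearest neighbour correlations differ by $\frac34(1-t^2)$, so the state is dimerized for every $b\neq0$. Longitudinal correlations decay as $|t|^r$ with the distance $r$.

\subsection{Completeness}

\begin{theorem}\label{t1}
An interaction with the symmetries of section \ref{ham} is frustration free if and only if $K$ contains a product vector or one of the spaces
\[
K_F(a,\sigma),\qquad K_A(a,\sigma),\qquad K_D(b,\sigma,\varepsilon)\qquad(a,b\ne0;\ \sigma,\varepsilon=\pm1).
\]
In that case every closed chain of even length has an optimum ground state. Otherwise no open or closed chain with $L\ge L_0$ has one.
\end{theorem}

The traces above are non-zero for even $L$: the state $\tr(m\cdots m)$ contains $\ket{11\cdots1}$, and the alternating products contain $\ket{3\mt\cdots3\mt}$. This proves sufficiency. By Lemma \ref{l0} it remains to prove necessity. Assume therefore that $K$ is entangled and $\dim A=\infty$.

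Since $\ket{33}\notin K$, we have $x^2=0$. Since $\ket{31}\notin K$, we have $xu=\pm ux$, and a twist makes the sign negative. Since $\ket{11}\notin K$, there is a symmetric relation $u^2=\alpha(xv+vx)$.

If $\alpha\ne0$ can be chosen, we rescale to $\alpha=1$. Otherwise the symmetric relations of magnetization 1 are the multiples of $u^2$, and $\ket{3\mo}\notin K$ forces $xv=vx$. We treat the latter case first.

\subsubsection*{Case I: $u^2=0$ and $xv=vx$}

All four generators have square zero, and each of $x,y$ commutes or anticommutes with each of $u,v$. So $A$ is spanned by products of an alternating word in $x,y$ and an alternating word in $u,v$. We have $x\eta^n=x(yx)^n$ and $u\kappa^n=u(vu)^n$. Since $\dim A=\infty$, the elements $\eta$ and $\kappa$ are not both nilpotent.

Note that $d^2=\eta^2$ and $c^2=\kappa^2$. Since $\ket{3\mt}\notin K$, there is a relation $\eta=\beta\kappa$ or $d=\beta c$, so $\eta^2$ is a multiple of $\kappa^2$. Since $\ket{1\mo}\notin K$, the converse holds too. Hence neither element is nilpotent. In particular, every non-zero relation of magnetization 0 and definite parity has two non-zero coefficients.

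Both $x$ and $y$ commute with $\eta$ and anticommute with $\kappa$. A relation $\eta=\beta\kappa$ would give $x\eta=y\eta=0$, and then $\eta^2=0$. So there is just one relation of magnetization 0, namely $d=bc$ with $b\ne0$.

Any further relation would give $xu=0$ or $xv=0$. Then $cx=cy=0$, and $\eta^2=d^2=bcd=0$, which is excluded. The relations are therefore exactly (\ref{relD}), and $K=K_D(b,-1,+1)$.

\subsubsection*{Case II: $u^2=xv+vx$}

Now $A$ satisfies
\begin{equation}\label{U}
x^2=y^2=\{x,u\}=\{y,v\}=0,\qquad \{x,v\}=u^2,\qquad \{y,u\}=v^2 .
\end{equation}
Put $e=u^2$, $f=v^2$, $p=[v,e]$ and $q=[u,f]$. The identity
\[
[r,\{s,t\}]+[s,\{t,r\}]+[t,\{r,s\}]=0
\]
gives the following commutators [row, column]:
\begin{equation}\label{table}
\begin{array}{c|cccc}
 &e&f&\eta&\kappa\\ \hline
x&0&-p&0&0\\
u&0&q&p&-p\\
v&p&0&q&-q\\
y&-q&0&0&0
\end{array}
\end{equation}
So $w=\frac12(\eta+\kappa)$ is central. Move $x$ and $y$ to the right with (\ref{U}) and use $yx=2w-\kappa-xy$. This shows that $A$ is spanned by the elements
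\begin{equation}\label{span}
w^l\,W\,x^iy^j,\qquad l\ge0,\quad i,j\in\{0,1\},\quad W\text{ a word in }u,v .
\end{equation}

\begin{lemma}\label{cliff}
If the ideal $(p,q)$ of $A$ is nilpotent, then $K$ contains $K_F(1,-1)$ or some $K_D(b,-1,-1)$.
\end{lemma}
\begin{proof}
The quotient $\bar A=A/(p,q)$ has infinite dimension. Otherwise some $A_n$ would lie in a nilpotent ideal, and all long words would vanish in $A$.

By (\ref{table}), the elements $e,f,\eta,\kappa$ are central in $\bar A$. So $\bar A$ is a module over the polynomial ring in these four variables. All anticommutators of generators lie in that ring, so the module is generated by the 16 ordered monomials without repeated letters.

Let $\Sigma\subset\C^4$ be its support, the set of values of $(e,f,\eta,\kappa)$ at which the specialized algebra is non-zero. It is a closed cone. It contains a non-zero point, since $\dim\bar A=\infty$. It is invariant under the flip $e\leftrightarrow f$. It is also invariant under
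\[
(e,f,\eta,\kappa)\mapsto(e,\zeta^2f,\zeta\eta,\zeta\kappa),\qquad \zeta\neq0,
\]
because $(x,u,v,y)\mapsto(\zeta^{-1}x,u,\zeta v,\zeta^2y)$ is an automorphism. Letting $\zeta\to0$, we see that $\Sigma$ contains $(1,0,0,0)$ or a non-zero point $(0,0,\eta_0,\kappa_0)$.

Take an irreducible representation at such a point. A generator that anticommutes with all four generators acts as zero, since its kernel is invariant and non-zero.

At $(1,0,0,0)$ we get $y=0$, while $x,v$ obey canonical anticommutation relations. The element $u[x,v]$ is central with square 1. Hence $x=E_{12}$, $v=E_{21}$ and $u=\pm\,\mathrm{diag}(1,-1)$, where $E_{ij}$ are matrix units. The entries of $M\cdot M$ and their flips span $K_F(1,-1)$.

At $(0,0,\eta_0,0)$ we get $u=v=0$ and $\ket{3\mt}\in K$. Likewise $(0,0,0,\kappa_0)$ gives $\ket{1\mo}\in K$. Both are excluded, since $K$ is entangled.

If $\eta_0\kappa_0\ne0$, the generators form two fermion modes and generate $M_4(\C)$. Their quadratic expressions span a space of dimension $1+6$. So their quadratic relations are exactly the nine relations (\ref{relD}) with $\sigma=\varepsilon=-1$ and $b=\eta_0/\kappa_0$. Thus $K\supset K_D(b,-1,-1)$.
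\end{proof}

The next two lemmas are proved in Appendix A.

\begin{lemma}\label{gam}
If (\ref{U}) holds and $d=\gamma c$ with $\gamma\ne0,1$, then $(p,q)^3=0$.
\end{lemma}

\begin{lemma}\label{one}
Let $B$ be the algebra defined by (\ref{U}) and $d=c$. It is a finitely generated $\C[w]$-module, and
\begin{equation}\label{rho}
u\mapsto E_{12}+E_{23}+E_{34},\quad v\mapsto E_{21}+E_{32}+E_{43},\quad x\mapsto E_{14},\quad y\mapsto E_{41}
\end{equation}
defines an isomorphism $B/(w-1)\cong M_4(\C)$.
\end{lemma}

With the indices ordered as $1,3,2,4$, the matrix $M$ of (\ref{rho}) has the off-diagonal blocks $m$ and $g$ with $a=\sigma=1$.

Suppose that $d=c$ holds in $A$. Then $A$ is a finitely generated graded $\C[w]$-module of infinite dimension, so $A/(w-1)\ne0$. This is a quotient of the simple algebra $M_4(\C)$ and therefore equals it. So (\ref{rho}) represents $A$, and we have shown
\begin{equation}\label{imp}
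d-c\in R\quad\Longrightarrow\quad K\supset K_A(1,+1).
\end{equation}

We can now finish the proof of Theorem \ref{t1}. By Lemma \ref{cliff} and (\ref{imp}) we may assume that $(p,q)$ is not nilpotent and that $d-c\notin R$. Then $p\ne0$, since the flip exchanges $p$ and $q$. This restricts $R$ as follows.
\begin{itemize}
\item There is no further relation of magnetization 1. It would give $u^2=0$ or $xv=vx$, and hence $p=[v,u^2]=-[x,v^2]=0$.
\item Every symmetric relation of magnetization 0 is a multiple of $w$, because $[u,\alpha\eta+\beta\kappa]=(\alpha-\beta)p$.
\item Every antisymmetric relation of magnetization 0 is a multiple of $d$. Indeed $c=0$ gives $p=0$, and Lemma \ref{gam} excludes the remaining possibilities.
\end{itemize}
If $xu\notin R$, all relations thus vanish on $K_F(1,-1)$, and $K$ contains that space.

Finally let $xu\in R$, so that also $ux\in R$. Since $\ket{1\mo}\notin K$, we have $\eta+\kappa\in R$. A twist followed by the rescaling $r=-1$ now preserves (\ref{U}) and turns $\eta+\kappa$ into $c-d$. So (\ref{imp}) applies. \qed

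\section{Degeneracy and gap}\label{gap}

\begin{theorem}\label{t2}
The entangled kernels of frustration free interactions with the symmetries of section \ref{ham} are exactly the following, where $K_F=K_F(a,\sigma)$, $K_A=K_A(a,\sigma)$ and $a,b\ne0$.
\[
\begin{array}{cll}
 &K&\text{spectrum}\\ \hline
\mathrm{(a)}&K_D(b,\sigma,\varepsilon)&\text{gapped}\\
\mathrm{(b)}&K_A\ \text{ or }\ K_A+C_{-\sigma}&\text{gapped}\\
\mathrm{(c)}&K_F\ \text{ or }\ K_F+\langle N_{-\sigma}+\beta n_{-\sigma}\rangle,\quad \beta\ne\sigma a^{-2}&\text{gapped}\\
\mathrm{(d)}&K_A+C_\sigma&\text{gapped}\\
\mathrm{(e)}&K_F+\langle N_{-\sigma}+\sigma a^{-2}n_{-\sigma}\rangle&\text{gapless}\\
\mathrm{(f)}&K_F+\langle N_\sigma\rangle&\text{gapless}\\
\mathrm{(g)}&K_F+\langle N_\sigma,\ N_{-\sigma}+\beta n_{-\sigma}\rangle,\quad \beta\ne0,\sigma a^{-2}&\text{gapless}
\end{array}
\]
In cases (a)--(c) all sufficiently long closed chains have exactly two ground states. In case (d) the closed chain has exactly $2^L$. In cases (e)--(g) the gap is $O(L^{-2})$ for open and for closed chains.
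\end{theorem}

The list follows from Theorem \ref{t1}. An entangled $K$ has dimension at most $0,1,2,3$ in the sectors of magnetization $3,2,1,0$. This leaves few ways to enlarge the three spaces.
\begin{itemize}
\item To $K_A$ one can only add one of $C_{\pm}$.
\item To $K_F$ one can only add $N_\sigma$, or a vector $N_{-\sigma}+\beta n_{-\sigma}$, or both. If both are added then $\beta\ne0$, and $\beta=\sigma a^{-2}$ is case (d).
\item The space $K_D$ can grow only in the sectors $\pm1$. For $\varepsilon=1$ this creates a product vector. For $\varepsilon=-1$ it creates a product vector or some $T_a$, and in the latter case $K\supset K_F$.
\end{itemize}
None of the listed spaces contains a basis vector $\ket{st}$.

From now on we normalize to $(a,\sigma)=(1,1)$ in case (b) and to $(1,-1)$ in cases (c)--(g). Then (\ref{U}) holds in all these cases.

\subsection{A gap criterion}

Bond $j$ joins the sites $j$ and $j+1$. Let $Q$ be an operator on $2\ell$ consecutive sites. We call it a \emph{repair operator} if
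\begin{itemize}
\item[(i)] $Q$ is the identity on $G_{2\ell}$;
\item[(ii)] for all $n,n'\ge\ell$ it maps $G_n\otimes G_{n'}$ into $G_{n+n'}$ when centred on bond $n$.
\end{itemize}
Neither condition involves the scalar product.

\begin{lemma}\label{rep}
A frustration free interaction that has a repair operator is gapped.
\end{lemma}
\begin{proof}
Work first on an open chain. Let $\Pi_{<j}$ and $\Pi_{>j}$ be the orthogonal projectors onto the common kernels of the bond terms to the left and to the right of bond $j$. They act on different sites, so $P_j=\Pi_{<j}\Pi_{>j}$ is a projector. Let $\Pi$ project onto the ground space.

For $i<k\le j$ we have $\Pi_{>i}\Pi_{<j}=P_i\Pi_{<j}=P_i\Pi_{>k}\Pi_{<j}$. Iterating along $i=i_0<i_1<\dots<i_r=j$ gives
\begin{equation}\label{fact}
\Pi_{>i}\Pi_{<j}-\Pi=(P_{i_0}-\Pi)(P_{i_1}-\Pi)\cdots(P_{i_r}-\Pi).
\end{equation}

Let $k\ge\ell$, let $\psi$ lie in the range of $P_k-\Pi$, and put $\psi'=P_{k+\ell}\psi$. Centre $Q$ on bond $k$. Then $Q\psi'=\psi'$ by (i). By (ii), $Q\psi$ is a ground state and hence orthogonal to $\psi$. With $\Gamma=1+\|Q\|$ we obtain
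\[
\|\psi\|^2\le\|(1-Q)\psi\|^2=\|(1-Q)(\psi-\psi')\|^2\le\Gamma^2\big(\|\psi\|^2-\|\psi'\|^2\big).
\]
Hence $\|(P_k-\Pi)(P_{k+\ell}-\Pi)\|\le\theta:=(1-\Gamma^{-2})^{1/2}<1$. For $i\ge\ell$, equation (\ref{fact}) now yields
\begin{equation}\label{angle}
\|\Pi_{>i}\Pi_{<j}-\Pi\|\le\theta^{\lfloor (j-i)/\ell\rfloor}.
\end{equation}

The rest is the argument of \cite{fnw}. Choose $n\geq\ell$ with $\theta^{\lfloor n/\ell\rfloor}\le\frac14$. Divide an open or closed chain with $L\ge4n$ into at least four blocks of lengths between $n$ and $2n$. Let $1-F_r$ project onto the ground space of the open chain formed by blocks $r$ and $r+1$.

For orthogonal projectors $F,F'$ one has $\{F,F'\}\ge-\epsilon(F+F')$, where $\epsilon$ is the norm of the difference between $(1-F)(1-F')$ and the projector onto $\ker F\cap\ker F'$ \cite[Lemma 6.3]{fnw}. By (\ref{angle}), $\epsilon\le\frac14$ for neighbouring $F_r$. All other pairs commute. So $X=\sum_rF_r$ satisfies $X^2\ge\frac12X$.

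Let $\Delta$ be the least gap of the open chains with at most $4n$ sites. Then $H\ge\frac12\Delta X$ and $\ker H=\ker X$. So the gap of $H$ is at least $\Delta/4$.
\end{proof}

\subsection{Twofold degenerate phases}

In each of the cases (a)--(c), an interval $I$ carries two matrix products $M^1_I$ and $M^2_I$. They are $\mu\nu\mu\cdots$ and $\nu\mu\nu\cdots$ in (a), $mgm\cdots$ and $gmg\cdots$ in (b), and $mm\cdots$ and $gg\cdots$ in (c).

\begin{lemma}\label{eight}
There is an $\ell$ such that for $|I|\ge\ell$ the eight entries of $M^1_I$ and $M^2_I$ form a basis of $G_{|I|}$.
\end{lemma}
\begin{proof}
(a) By (\ref{relD}), $A$ is spanned by alternating words in $x,y$ multiplied by $1$, $u$, $v$ or $uv$. So $\dim A_L\le8$. In the dimer picture of section \ref{sd}, each pattern leaves two free qubits and spans a 4-dimensional space. For $L\ge3$ these two spaces meet only in zero, since a qubit on site 2 cannot form dimers with both of its neighbours.

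For (b) and (c) we use the following fact. Let $z$ be central of degree 2 and let $A$ be finitely generated over $\C[z]$. As a graded module, $A$ is the sum of a free module and a finite dimensional one. Therefore
\begin{equation}\label{rank}
\dim A_L+\dim A_{L+1}=\dim A/(z-1)\qquad\text{for large }L .
\end{equation}

(b) Here $A$ is a quotient of $B$ that admits the representation (\ref{rho}). By Lemma \ref{one}, equation (\ref{rank}) holds with $z=w$ and right hand side 16. Since $w\mapsto1$, the image of $A_L\oplus A_{L+1}$ increases with $L$ and is eventually all of $M_4(\C)$. So for large $L$ the space $A_L$ maps bijectively onto the span of the eight $E_{ij}$ with $i-j\equiv L \pmod 2$. This is the claim.

(c) We have $d=0$ and a relation $\kappa=\beta\eta$ with $\beta\ne-1$. By (\ref{table}), $p=q=0$. So $e$, $f$ and $\eta=2xy$ are central, and $\eta^2=0$. It follows that
\[
xf=[xy,u]=0,\qquad ey=-[xy,v]=0,\qquad ef=\{u,ey\}=0 .
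\]
With $z=e+f$ we get $e^2=ze$ and $f^2=zf$. So $A$ is finitely generated over $\C[z]$.

In $A/(z-1)$ the elements $e,f$ are complementary central idempotents. Where $e=1$ we have $y=\eta=\kappa=0$, and $x,u,v$ generate an algebra of dimension at most 8. By the flip the same bound holds where $f=1$. So (\ref{rank}) is at most 16.

In each of the representations $m$ and $g$, the words of any fixed length $\ge2$ span $M_2(\C)$. The pair $(e,f)$ acts as $(1,0)$ in the first and as $(0,1)$ in the second. So $A_L$ maps onto $M_2(\C)\oplus M_2(\C)$ for $L\ge4$, and by the dimension bound it does so bijectively for large $L$.
\end{proof}

For adjacent intervals $I,J$ of length $\ell$ define
\begin{equation}
Q\,\big[(M^\alpha_I)_{ij}\otimes(M^{\alpha'}_J)_{kl}\big]=\tfrac12\,\delta_{\alpha\alpha'}\,\delta_{jk}\,(M^\alpha_{I\cup J})_{il},
\end{equation}
and extend $Q$ by zero on a complementary subspace. By Lemma \ref{eight} this is well defined, and summing over $j=k$ gives (i). The formula stays true when $I$ is prolonged to the left and $J$ to the right, which gives (ii). Lemma \ref{rep} now yields the gap.

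Split a closed chain into two intervals $I,J$ of length at least $\ell$. Open it at either junction and apply Lemma \ref{eight}. Every ground state then has the two forms
\[
\sum_\alpha\tr(X_\alpha M^\alpha_IM^\alpha_J)=\sum_\alpha\tr(M^\alpha_IY_\alpha M^\alpha_J)
\]
with numerical matrices $X_\alpha,Y_\alpha$. The products of entries are linearly independent, so $(X_\alpha)_{li}\delta_{jk}=\delta_{li}(Y_\alpha)_{jk}$. Thus each $X_\alpha$ is a scalar, and the degeneracy is exactly two.

\subsection{Exponentially degenerate phase}

In case (d) the relations are (\ref{U}) and $\eta+\kappa=0$. Identify $\ket3,\ket1,\ket\mo,\ket\mt$ with the polynomials $-1,\,z,\,z^2,\,-z^3$. The seven relations then say that the polynomial $\psi(z_1,z_2)$ of a pair state vanishes at $z_1=z_2$. So (d) is the case $S=\frac32$, $k=1$ of the following result.

\begin{theorem}\label{t3}
Identify the space of a spin $S$ with the polynomials of degree at most $2S$ by any linear isomorphism. Let $k$ be an integer with $1\le k\le S$. Let $h\ge0$ have as its kernel the polynomials divisible by $(z_1-z_2)^k$. Then $h$ is gapped, and the closed chain has exactly $(2S-2k+1)^L$ ground states.
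\end{theorem}
\begin{proof}
The count is that of \cite{klt}. The factors $(z_j-z_{j+1})^k$ are pairwise coprime, so the ground states are the multiples of their product. On the closed chain the cofactor is any polynomial of degree at most $2S-2k$ in each variable.

For the gap we construct a repair operator on four sites $1,2,3,4$. On the polynomials in $z_2,z_3$ of degree at most $2S-k$ in each variable, choose any linear projection $\pi$ onto the multiples of $(z_2-z_3)^k$. Treat all other variables as parameters and put
\begin{equation}
Q\,\big[(z_1-z_2)^k(z_3-z_4)^k\,\varphi\big]=(z_1-z_2)^k(z_3-z_4)^k\,\pi\varphi .
\end{equation}
Extend $Q$ by zero on a complementary subspace.

For a vector in $G_4$, the polynomial $\varphi$ is divisible by $(z_2-z_3)^k$, so $\pi\varphi=\varphi$. This is (i). For a vector in $G_n\otimes G_{n'}$ we have $\varphi=D\chi$, where $D$ is the product of the factors of all bonds other than the three displayed. Since $D$ involves neither $z_2$ nor $z_3$, we get $\pi\varphi=D\,\pi\chi$. The image is divisible by every bond factor, which is (ii).
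\end{proof}

For $k=S$ the gap is known from \cite{aklt,fnw}. For $k<S$ the ground state entropy is extensive and those results do not apply.

\subsection{Gapless phases}

Besides (\ref{U}), the relations are
\[
\text{(e)}\ \ d=\eta+\kappa=0,\qquad \text{(f)}\ \ \eta=\kappa=0,\qquad \text{(g)}\ \ \kappa=\beta\eta,\ \ \beta\ne0,-1 .
\]
We show that the sector $S^z_{\rm total}=\frac L2-2$ contains few ground states but many states of low energy.

First, $u^4$ commutes with $v$. In (f) and (g) this holds because $p=0$ by (\ref{table}). In (e), the generator $y$ commutes with $x$ and anticommutes with $v$, so it anticommutes with $e=xv+vx$. Then $\kappa=-2xy$ anticommutes with $e$, and $p=[\kappa,u]$ gives $[v,e^2]=\{p,e\}=[\{\kappa,e\},u]=0$.

An element (\ref{span}) belongs to our sector when $l+\#v-i+2j=2$, where $\#v$ counts the letters $v$ in $W$. So $l+\#v\le3$. Moving all factors $u^4$ to the left, we see that the sector contains at most $D_0$ independent ground states, with $D_0$ independent of $L$. The same bound then holds for the closed chain.

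To construct excitations, put
\begin{equation}
m'=\begin{pmatrix}\ket\mt&(1+\lambda)\ket\mo\\0&-\lambda\ket\mt\end{pmatrix}.
\end{equation}
The diagonal entries of $m'\cdot m+\lambda\,m\cdot m'$ lie in $T_1$, and the lower left entry lies in $C_{-}$. The upper right entry is
\[
\ket{\mt3}-\lambda^2\ket{3\mt}+(1+\lambda)\big(\lambda\ket{1\mo}-\ket{\mo1}\big).
\]
It equals $-N_-$ for $\lambda=-1$, and $N_+-n_++\mathrm i\,n_-$ for $\lambda=\mathrm i$. Choose $\lambda=-1$ in (f) and (g), and $\lambda=\mathrm i$ in (e). Then all four entries lie in $K$.

Let $\Phi_j=\lambda^j\tr(m\cdots m\,m'\,m\cdots m)$, with $m'$ on site $j$. These vectors lie in our sector and have equal norm. The term $h_{j,j+1}$ annihilates $\Phi_j+\Phi_{j+1}$ and every other $\Phi_i$. For $\Psi=\sum_j\varphi_j\Phi_j$ with $\varphi_1=\varphi_L=0$ we therefore have, for both boundary conditions,
\begin{equation}
\langle\Psi|H|\Psi\rangle\le\|h\|\,\|\Phi_1\|^2\sum_j|\varphi_j-\varphi_{j+1}|^2 .
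\end{equation}

Let $\Phi_j'$ be the component of $\Phi_j$ with $\ket\mt$ on site $j$. Since $m$ does not contain $\ket\mt$,
\begin{equation}
\|\Psi\|^2\ge\|\Phi_1'\|^2\sum_j|\varphi_j|^2 .
\end{equation}
The ratio $\|\Phi_1\|/\|\Phi_1'\|$ stays bounded as $L\to\infty$ (Appendix B).

Let $\varphi$ range over the span of the functions $\sin\frac{\pi r(j-1)}{L-1}$ with $1\le r\le D_0+1$. We obtain a space of dimension $D_0+1$ on which the energy is $O(L^{-2})$. By the min-max principle, the $(D_0+1)$-th eigenvalue in the sector is $O(L^{-2})$. It is non-zero by the choice of $D_0$. This completes the proof of Theorem \ref{t2}. \qed

\section{Summary}\label{sum}

A spin-\fth\ chain with axial, parity and spin flip symmetry is frustration free exactly when its local ground space contains a product vector or one of the 7-dimensional spaces $K_F$, $K_A$, $K_D$. So whenever optimum ground states exist for all lengths, one of them is a matrix product of period at most 2 with matrices of size at most 2.

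For entangled local ground spaces there are seven cases. Three are gapped with twofold degeneracy, one is gapped with degeneracy $2^L$, and three are gapless. The dimerized model of \cite{nz} is the gapped case with degeneracy $2^L$, and it is a limit of the gapless family (g). The staggered dimer model is also dimerized, but it has only two ground states.

We have not classified the gaps when the local ground space contains a product vector. The length $L_0$ and the lower bounds on the gaps are shown to exist but are not evaluated.

\appendix
\numberwithin{equation}{section}
\section{The relation $d=\gamma c$}

Assume (\ref{U}) and $d=\gamma c$ with $\gamma\ne0$. In this appendix put $s=\frac12(\gamma-1)$ and $t=\frac12(\gamma+1)$. The flip preserves these relations and changes the signs of $c$ and $d$.

From (\ref{U}) we get $[x,c]=-2u^3$ and $\{x,d\}=0$. The latter gives $\{x,c\}=0$. Hence
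\begin{equation}\label{a1}
cx=-xc=u^3,\qquad cy=-yc=-v^3 .
\end{equation}
Next, $xv^2+v^2x=[d,u]=\gamma(cu-uc)$ and $xv^2-v^2x=-p=cu+uc$. Solving these equations, and flipping one of the results, we find
\begin{equation}\label{a2}
xv^2=t\,cu-s\,uc,\qquad v^2x=s\,cu-t\,uc,\qquad u^2y=t\,vc-s\,cv .
\end{equation}
Multiplying the first equation by $x$ from the left gives $0=-\gamma u^4$. So
\begin{equation}\label{a3}
u^4=v^4=0 .
\end{equation}
Finally, $\xi=ux$ anticommutes with $v$, since by (\ref{a1})
\begin{equation}\label{a4}
\xi v=u^3-uvx=-vux=-v\xi .
\end{equation}

\subsection{Proof of Lemma \ref{gam}}

Here $s\ne0$. By (\ref{a4}), $\xi$ commutes with $v^2$, that is, $u(xv^2)=-(v^2x)u$. Inserting (\ref{a2}) gives $s[c,u^2]=0$. Since $[c,u^2]=[u,p]$, the element $p$ commutes with $u$.

By (\ref{a1}) and (\ref{a2}),
\[
\gamma c^2=cd=u^3y+v^3x=t\,c^2+s\,(vcu-ucv).
\]
So $c^2=vcu-ucv$. Written out, this is
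\[
u^2v^2+v^2u^2=uv^2u+vu^2v .
\]
The element $\eta$ commutes with $d=\gamma c$, and hence so does $\kappa=2w-\eta$. This says $uv^2u=vu^2v$. Therefore $[v,p]=v^2u^2-2vu^2v+u^2v^2=0$.

Thus $p$ commutes with $u$ and $v$, and (\ref{a3}) gives $0=[v,[v,u^4]]=2p^2$. The same statements hold for $q$. In particular $p$ and $q$ commute.

From (\ref{U}) and $[x,f]=-p$ we have $\{x,p\}=0$ and $\{x,q\}=up+pu$. Together with their flips, these identities show that $pA+qA$ is a two-sided ideal. Any product of three factors $p,q$ vanishes, so the cube of this ideal is zero. \qed

\subsection{Proof of Lemma \ref{one}}

Now $\gamma=1$, so
\begin{equation}\label{a5}
xy=w-vu,\qquad yx=w-uv .
\end{equation}
Then $\xi y=wu-uvu=-y\xi$. Also $\xi$ anticommutes with $u$ and $v$, and $x\xi=\xi x=0$. So $B\xi=\xi B$ is an ideal, and it is a cyclic module over $B/(x)$.

In $B/(x)$ we have $uv=vu=w$. This algebra is finite dimensional by (\ref{a3}) and (\ref{span}). Hence the ideals generated by $ux$ and by its flip $vy$ are finite dimensional. Being graded, they are annihilated by a power of $w$. For both claims of the lemma we may therefore impose $ux=vy=0$.

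Equations (\ref{a1}) and (\ref{a5}) then give
\begin{equation}\label{a6}
\begin{gathered}
uvu=wu,\qquad vuv=wv,\qquad u^3=wx,\qquad v^3=wy,\\
uv^2u=vu^2v=w^2-w\eta .
\end{gathered}
\end{equation}
Every word of length 5 in $u,v$ contains one of these six words, so it vanishes modulo $w$. By (\ref{span}) the quotient by $w$ is finite dimensional. By induction on the degree, $B$ is finitely generated over $\C[w]$.

Put $w=1$. Then $x=u^3$ and $y=v^3$, and (\ref{a5}) and (\ref{U}) become
\[
vu=1-u^3v^3,\qquad v^3u=v^2-uv^3,\qquad vu^3=u^2-u^3v .
\]
The first and third equations give $v^2u=v-u^2v^3$. So the span of the 16 elements $u^iv^j$, $0\le i,j\le3$, is closed under right multiplication by $u$ and $v$. Hence $\dim B/(w-1)\le16$.

The matrices (\ref{rho}) satisfy (\ref{U}), $d=c$ and $w=1$, and they generate $M_4(\C)$. So the map is an isomorphism. \qed

\section{Transfer matrices}

\subsection{Staggered dimer state}

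The four entries of $\mu$ are mutually orthogonal, and so are those of $\nu$. Different index sequences in $\tr(\mu\nu\cdots\mu\nu)$ therefore give orthogonal basis states.

Assign $\omega=+1,-1$ to the index values $1,2$. On a closed chain, the squared amplitude of a sequence has a factor $|b|$ for each change of $\omega$. This is an Ising chain with transfer matrix
\begin{equation}
\begin{pmatrix}1&|b|\\|b|&1\end{pmatrix}.
\end{equation}
For $L\to\infty$ it has $\langle\omega_j\rangle=0$ and $\langle\omega_j\omega_{j+r}\rangle=t^r$, with $t$ as in section \ref{sd}. From (\ref{munu}),
\begin{equation}
S^z_\mu=\tfrac12\omega_{\rm left}-\omega_{\rm right},\qquad S^z_\nu=\omega_{\rm left}-\tfrac12\omega_{\rm right}.
\end{equation}
Multiplying out gives (\ref{corr}).

\subsection{Weak ferromagnet}

Let $M$ be the product of $L-1$ matrices $m$. Then $\langle M_{ij}|M_{kl}\rangle=(T^{L-1})_{(i,k),(j,l)}$, where $T_{(i,k),(j,l)}=\langle m_{ij}|m_{kl}\rangle$. In the order $(1,1)$, $(2,2)$, $(1,2)$, $(2,1)$,
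\begin{equation}
T=\begin{pmatrix}1&|a|^2\\1&1\end{pmatrix}\oplus\begin{pmatrix}\sigma&0\\0&\sigma\end{pmatrix}.
\end{equation}
Here $a$ is the parameter before rescaling.

The eigenvalue $1+|a|$ strictly dominates the others. Its left and right eigenvectors are positive on the first block. So the Gram matrix of the four entries of $M$, divided by $(1+|a|)^{L-1}$, tends to a diagonal matrix with positive entries. Since
\begin{equation}
\lambda^{-1}\Phi_1=\ket\mt\otimes(M_{11}-\lambda M_{22})+(1+\lambda)\ket\mo\otimes M_{21},
\end{equation}
the ratio $\|\Phi_1\|/\|\Phi_1'\|$ has a finite limit.

\begin{thebibliography}{99}
\bibitem{aklt} I.~Affleck, T.~Kennedy, E.~H.~Lieb, H.~Tasaki, Commun. Math. Phys. {\bf 115}, 477 (1988).
\bibitem{fnw} M.~Fannes, B.~Nachtergaele, R.~F.~Werner, Commun. Math. Phys. {\bf 144}, 443 (1992).
\bibitem{ksz} A.~Kl\"umper, A.~Schadschneider, J.~Zittartz, Europhys. Lett. {\bf 24}, 293 (1993).
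\bibitem{nz} H.~Niggemann, J.~Zittartz, \emph{Optimum ground states for spin-\fth\ chains}, arXiv:cond-mat/9602080.
\bibitem{asz} M.~A.~Ahrens, A.~Schadschneider, J.~Zittartz, Europhys. Lett. {\bf 59}, 889 (2002).
\bibitem{bg} S.~Bravyi, D.~Gosset, J. Math. Phys. {\bf 56}, 061902 (2015).
\bibitem{mov} R.~Movassagh, E.~Farhi, J.~Goldstone, D.~Nagaj, T.~J.~Osborne, P.~W.~Shor, \emph{Unfrustrated qudit chains and their ground states}, arXiv:1001.1006.
\bibitem{km} A.~K.~Kolezhuk, H.-J.~Mikeska, Phys. Rev. Lett. {\bf 80}, 2709 (1998).
\bibitem{tzx} H.-H.~Tu, G.-M.~Zhang, T.~Xiang, \emph{Class of exactly solvable SO(n) symmetric spin chains with matrix product ground states}, arXiv:0806.1839.
\bibitem{ar} F.~C.~Alcaraz, V.~Rittenberg, \emph{Valence bond ground states in quantum antiferromagnets and quadratic algebras}, arXiv:cond-mat/0004045.
\bibitem{na} B.~Nachtergaele, Commun. Math. Phys. {\bf 175}, 565 (1996).
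\bibitem{klt} T.~Kennedy, E.~H.~Lieb, H.~Tasaki, J. Stat. Phys. {\bf 53}, 383 (1988).
\bibitem{liu} D.~Liu, \emph{Klein-projector chains at every rank: exact ground spaces and a uniform spectral gap}, arXiv:2612.50697.
\end{thebibliography}
\end{document}
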